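\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\title{Conjugacy separability growth of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\grp}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BS}{BS}

\begin{document}

\begin{abstract}
We study the size of the finite quotients needed to separate conjugacy classes in a virtually polycyclic group $G$. For virtually nilpotent groups this size is polynomial in word length. We show that it is at least exponential whenever the quotient of $G$ by the center of its Fitting subgroup is not virtually nilpotent, and we give groups for which it is exactly exponential. For the remaining groups which are not virtually nilpotent, we prove a lower bound in terms of the prime powers dividing the norms of $\lambda^k-1$, where $\lambda$ is an algebraic unit. For Anosov torus bundles over the circle of dimension three, among other groups, this bound is sharp up to a power. It follows that the characterization of virtually nilpotent groups among virtually polycyclic groups by polynomial conjugacy separability is equivalent to an open problem in number theory.
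\end{abstract}

\maketitle

\section{Introduction}

In this paper we give two obstructions to separating the conjugacy classes of a polycyclic group in small finite quotients. Both come from pairs of short elements which become conjugate once a single prime is inverted.

Let $G$ be a finitely generated group. Its \emph{conjugacy separability growth} $\Conj_G(n)$ is the least $m\geq1$ such that any two non-conjugate elements of word length at most $n$ have non-conjugate images in some quotient of order at most $m$. By a theorem of Remeslennikov and Formanek, this number is finite when $G$ is virtually polycyclic \cite{Re,Fo}. It is bounded by a polynomial when $G$ is virtually nilpotent \cite{Pe,DP}. Our first theorem shows that the polynomial bound does not extend to polycyclic groups. We write $\Fit(G)$ for the Fitting subgroup, and $f\preceq g$ if $f(n)\leq Cg(Cn)$ for some positive integer $C$ and all $n\geq1$.

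\begin{thm}[Exponential Bound]\label{t:exp}
Let $G$ be virtually polycyclic. If $G/Z(\Fit(G))$ is not virtually nilpotent, then $2^n\preceq\Conj_G(n)$.
\end{thm}

Thus a virtually polycyclic group with subexponential conjugacy separability growth is virtually abelian-by-nilpotent.

The bound is attained. Call $A\in\GL_d(\bZ)$ \emph{admissible} if its characteristic polynomial is irreducible and not cyclotomic, and put $G_A=\bZ^d\rtimes_A\bZ$. If $A$ preserves a nonzero alternating form $\omega\colon\bZ^d\times\bZ^d\to\bZ$, let $N_\omega$ be the set $\bZ^d\times\bZ$ with the product
\[(u,a)(v,b)=(u+v,\,a+b+\omega(u,v)).\]
Let $H_{A,\omega}=N_\omega\rtimes\bZ$, where the generator acts by $(u,a)\mapsto(Au,a)$.

\begin{thm}\label{t:exact}
For $H=H_{A,\omega}$ we have $2^n\preceq\Conj_H(n)\preceq2^n$.
\end{thm}

The second obstruction applies to the groups which Theorem \ref{t:exp} leaves out. Let $\lambda$ be a nonzero algebraic integer which is not a root of unity. Define $Q_\lambda(n)$ to be the largest prime power dividing one of the integers
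\[\Nm(\lambda-1),\ \Nm(\lambda^2-1),\ \ldots,\ \Nm(\lambda^n-1),\]
where $\Nm$ is the norm from $\bQ(\lambda)$ to $\bQ$ and $1$ counts as a prime power. Clearly $Q_\lambda(n)\preceq2^n$.

\begin{thm}[Arithmetic Bound]\label{t:arith}
Let $G$ be virtually polycyclic and not virtually nilpotent. There is an algebraic unit $\lambda$, not a root of unity, such that $Q_\lambda(n)^{1/d}\preceq\Conj_G(n)$, where $d$ is the degree of $\lambda$.
\end{thm}

\begin{thm}[Torus Bundles]\label{t:bundle}
If $A\in\GL_d(\bZ)$ is admissible and $\lambda$ is an eigenvalue of $A$, then
\[Q_\lambda(n)^{1/d}\preceq\Conj_{G_A}(n)\preceq n\,Q_\lambda(n)^2.\]
For the Baumslag--Solitar group $\BS(1,m)$ with $m\geq2$, we have $Q_m(n)\preceq\Conj_{\BS(1,m)}(n)\preceq n\,Q_m(n)^2$.
\end{thm}

\begin{cor}\label{c:equiv}
The following statements are equivalent.
\begin{enumerate}
\item Every virtually polycyclic group with polynomially bounded conjugacy separability growth is virtually nilpotent.
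\item For no algebraic unit $\lambda$, other than a root of unity, is $Q_\lambda$ bounded by a polynomial.
\end{enumerate}
\end{cor}

Indeed, (2) implies (1) by Theorem \ref{t:arith}, and (1) implies (2) by Theorem \ref{t:bundle} applied to the companion matrix of $\lambda$.

For a concrete case take $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so that $G_A$ is the fundamental group of a closed $3$--manifold with Sol geometry. In terms of the Fibonacci and Lucas numbers, $|\Nm(\lambda^k-1)|$ is $L_k^2$ for odd $k$ and $5F_k^2$ for even $k$. Since $F_{2k}=F_kL_k$, this group has polynomially bounded conjugacy separability growth if and only if there is a $C$ such that every prime power dividing $F_k$ is at most $Ck^C$. If infinitely many Fibonacci numbers are prime, its growth is exponential along a subsequence. Mersenne numbers play the same role for $\BS(1,2)$.

We do not prove the statements in Corollary \ref{c:equiv}. One expects (2) to hold, but as far as we know it is open for every $\lambda$. For comparison, Stewart's lower bound for the largest prime factor of $F_k$, for large $k$, is $k\exp(\log k/(104\log\log k))$ \cite{St}. The four theorems above are unconditional.

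The function $\Conj_G$ was introduced by Lawton, Louder and McReynolds \cite{LLM}, following Bou-Rabee's work on residual finiteness growth \cite{BR}; see \cite{DFP} for a survey. Residual finiteness growth is polynomially bounded for all finitely generated linear groups \cite{BM}, and so for polycyclic groups. Pengitore \cite{Pe} and Der\'e--Pengitore \cite{DP} bounded $\Conj_G$ for nilpotent and virtually nilpotent groups, and Der\'e--Vandeputte \cite{DV} have recently refined the nilpotent case. Exponential lower bounds were known for wreath products such as the lamplighter group, by work of Ferov and Pengitore \cite{FP}.

Our constructions borrow from these papers. Pairs of the form $x^p$ and $x^pz$ with $z$ central give the polynomial lower bounds for nilpotent groups in \cite{Pe}. We make such pairs logarithmically short by combining Dirichlet approximation with exponential distortion, as studied by Guivarc'h and Osin \cite{Gu,Os}. The use of large prime factors of $\lambda^k-1$ parallels the use of large irreducible factors of $x^k-1$ in \cite{FP}.

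\section{Background}\label{s:back}

We write $|g|$ for word length with respect to a fixed finite symmetric generating set $S$. The relation $\preceq$ absorbs a change of $S$. Constants denoted $B$ and $C$, and implied constants, depend only on the group and on fixed choices such as $S$.

\subsection{Polycyclic groups}\label{s:poly}
The following facts are standard; see \cite{Se} and \cite[Chapter II]{Ra}. Let $G$ be virtually polycyclic. Then $F=\Fit(G)$ is the largest nilpotent normal subgroup of $G$, and $G/F$ is virtually abelian. Fix a torsion-free subgroup $N$ of finite index in $F$ which is normal in $G$, taking $N=F$ if $F$ is torsion-free. Put $Z=Z(N)$.

Let $T$ be the torsion subgroup of $F$. An element of $Z$ centralizes a finite index subgroup of the torsion-free nilpotent group $F/T$, and is therefore central in $F/T$. Hence $[Z,F]\subset T\cap N=1$, and $Z$ has finite index in $Z(F)$. So $G/Z$ is virtually nilpotent if and only if $G/Z(F)$ is.

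The group $N$ is a cocompact lattice in a simply connected nilpotent Lie group $N_\bR$, with Lie algebra $\fn$. Conjugation extends to actions of $G$ on $N_\bR$ and on $\fn$, and we denote the latter by $\Ad$. The additive span $\Lambda$ of $\log N$ is a $G$--invariant lattice in $\fn$. For a sufficiently divisible integer $m$, the $G$--invariant lattice $L=m\Lambda$ satisfies
\[\exp L\subset N\qquad\text{and}\qquad[L,L]\subset L.\]
Write $0=\fz_0\subset\fz_1\subset\fz_2\subset\cdots$ for the upper central series of $\fn$. Each $\fz_j$ meets $L$ in a lattice, and $Z$ is a lattice in $\exp\fz_1$. The group $N/Z$ is torsion-free, with Lie algebra $\fn/\fz_1$.

The next lemma goes back to Wolf \cite{Wo}.

\begin{lemma}\label{l:wolf}
Let $H$ be virtually polycyclic, and let $M$ be a torsion-free nilpotent normal subgroup with $H/M$ virtually abelian. Then $H$ is virtually nilpotent if and only if all eigenvalues of all elements of $H$ on the Lie algebra of $M$ have modulus one.
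\end{lemma}

\begin{proof}
If $H$ is virtually nilpotent, then a power of each element acts unipotently. Conversely, suppose that all eigenvalues have modulus one. Since $H$ preserves a lattice, Kronecker's theorem shows that they are roots of unity of bounded degree. A finite index subgroup of $H$ is triangularizable, by the Lie--Kolchin--Mal'cev theorem, and its diagonal characters have finite image. Thus some finite index subgroup $H_1$ acts unipotently and has abelian image in $H/M$. The group $H_1M$ is nilpotent.
\end{proof}

\subsection{Measuring length in a Lie group}
Let $G_\bR$ be the quotient of $N_\bR\rtimes G$ which identifies the two copies of $N$. This is a Lie group with identity component $N_\bR$, and $G$ is a discrete subgroup of it. Choose a compact symmetric neighborhood $K$ of the identity in $N_\bR$ with $N_\bR=NK$, so that $G_\bR=GK$. Let $\ell$ denote word length in $G_\bR$ with respect to $S\cup K$. Note that $\ell$ is bounded on compact sets. We need the following case of the \v{S}varc--Milnor lemma.

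\begin{lemma}\label{l:milnor}
For $g\in G$ we have $|g|\leq C\ell(g)$.
\end{lemma}

\begin{proof}
Let $g=s_1\cdots s_r$ with $s_i\in S\cup K$. Write $s_1\cdots s_i=g_ik_i$ with $g_i\in G$ and $k_i\in K$, where $k_0=k_r=1$. Each $g_{i-1}^{-1}g_i=k_{i-1}s_ik_i^{-1}$ lies in the finite set $G\cap K(S\cup K)K$.
\end{proof}

\section{The main construction}\label{s:main}

Throughout this section we assume that $G/Z$ is not virtually nilpotent. We prove

\begin{prop}\label{p:pairs}
For every sufficiently large prime $p$ there are $g,h\in N$ with $|g|,|h|\leq C\log p$ which are not conjugate in $G$, but whose images are conjugate in every finite quotient of $G$ of order prime to $p$.
\end{prop}

\subsection{Proof of Theorem \ref{t:exp} using Proposition \ref{p:pairs}}
For large $n$, choose a prime $p$ between $2^n$ and $2^{n+1}$. The elements $g$ and $h$ have length $O(n)$, and a finite quotient which separates their conjugacy classes has order at least $p$.\qed

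\subsection{A distorted direction in the second center}

\begin{lemma}\label{l:direction}
There is a vector $e\in\fz_2\setminus\fz_1$ such that $\ell(\exp(se))\leq C\log(2+|s|)$ for all $s\in\bR$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:wolf} applied to $G/Z$, some $\gamma\in G$ has an eigenvalue on $\fn/\fz_1$ whose modulus is not one. After inverting $\gamma$ if necessary, this modulus is less than one. The contracting subspace of $\Ad\gamma$ in $\fn$ maps onto the contracting subspace in $\fn/\fz_1$. So there is an $x\notin\fz_1$ such that $\Ad(\gamma^k)x$ tends to zero exponentially fast. Taking $k$ proportional to $\log(2+|s|)$ in the identity
\[\exp(sx)=\gamma^{-k}\exp\bigl(s\Ad(\gamma^k)x\bigr)\gamma^k,\]
we see that $\ell(\exp(sx))=O(\log(2+|s|))$.

Let $j\geq2$ be the integer with $x\in\fz_j\setminus\fz_{j-1}$. Put $x_0=x$. For $1\leq i\leq j-2$, choose $y_i\in\fn$ so that
\[x_i=[y_i,x_{i-1}]\in\fz_{j-i}\setminus\fz_{j-i-1}.\]
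Define $c_0(s)=\exp(sx)$ and $c_i(s)=[\exp y_i,c_{i-1}(s)]$, where $[a,b]=aba^{-1}b^{-1}$. By induction and the Baker--Campbell--Hausdorff formula, $\log c_i(s)$ is a polynomial in $s$ which vanishes at $0$ and is congruent to $sx_i$ modulo $\fz_{j-i-1}$. Thus $c=c_{j-2}$ satisfies $\ell(c(s))=O(\log(2+|s|))$ and
\[\log c(s)=se+s^2\zeta_2+\cdots+s^r\zeta_r,\qquad e\in\fz_2\setminus\fz_1,\quad\zeta_i\in\fz_1.\]

It remains to remove the higher order terms. The elements $c(s)$ commute with one another. Since a Vandermonde matrix is invertible, there are integers $n_1,\ldots,n_r$ such that $D=\sum_an_aa$ is nonzero and $\sum_an_aa^i=0$ for $2\leq i\leq r$. Then
\[\exp(se)=\prod_{a=1}^rc(as/D)^{n_a},\]
which gives the required bound.
\end{proof}

\subsection{Proof of Proposition \ref{p:pairs}}
Let $e$ be given by Lemma \ref{l:direction}, and fix $y\in L$ with $[y,e]\neq0$. The line through $e$ need not be rational, so we approximate it.

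Give $\fz_2$ the supremum norm with respect to a basis of $L\cap\fz_2$, and let $d=\dim\fz_2$. By Dirichlet's theorem there are an integer $q$ with $1\leq q\leq p^d$ and a vector $x\in L\cap\fz_2$ with
\[\|x-qe\|\leq1/p.\]
The vector $[y,x]$ differs from $q[y,e]$ by $O(1/p)$, so it is nonzero when $p$ is large. Write
\[[y,x]=p^az,\qquad a\geq0,\quad z\in L\setminus pL.\]
Since $x\in\fz_2$, the vector $z$ is central. We set
\[g=\exp(px),\qquad h=\exp(px+z)=g\exp z.\]

\subsection*{The elements are short}
Put $\varepsilon=px-pqe$, so that $\|\varepsilon\|\leq1$. Brackets of elements of $\fz_2$ are central, and therefore
\[g=\exp(pqe/2)\exp(\varepsilon)\exp(pqe/2).\]
Similarly,
\[\exp z=\bigl[\exp y,\exp(p^{-a}qe)\bigr]\cdot\exp\bigl(p^{-a}[y,x-qe]\bigr),\]
where the last factor lies in a fixed compact set. As $pq\leq p^{d+1}$, Lemma \ref{l:direction} shows that $\ell(g)$ and $\ell(\exp z)$ are $O(\log p)$. By Lemma \ref{l:milnor}, so are $|g|$ and $|h|$.

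\subsection*{The elements are not conjugate}
The lattice $pL$ is invariant under $G$. It contains $\log g=px$ and does not contain $\log h=px+z$.

\subsection*{The elements are conjugate away from $p$}
For every integer $r$ we have
\[(\exp y)^r\,g\,(\exp y)^{-r}=\exp(px+rp[y,x])=g\,(\exp z)^{rp^{a+1}}.\]
Given a finite quotient of order $m$ prime to $p$, choose $r$ with $rp^{a+1}\equiv1\pmod m$. The right hand side then has the same image as $h$.\qed

\section{The arithmetic bound}\label{s:arith}

We keep the notation of Section \ref{s:poly}. We write $Z$ additively, and regard an element $t\in G$ as a linear operator on $Z\otimes\bQ$ by conjugation.

\begin{prop}\label{p:arith}
Suppose that the image of $t\in G$ lies in a torsion-free nilpotent normal subgroup of $G/Z$. Let $\lambda$ be an eigenvalue of $t$ on $Z\otimes\bQ$ which is not a root of unity, and let $d$ be its degree. Then $Q_\lambda(n)^{1/d}\preceq\Conj_G(n)$.
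\end{prop}

\begin{proof}
Choose a $t$--invariant subspace $W\subset Z\otimes\bQ$ which is isomorphic to $\bQ(\lambda)$, with $t$ acting as $\lambda$. Put $I=W\cap Z$. For $k\geq1$, the group $M_k=I/(t^k-1)I$ is generated by $d$ elements and has order $|\Nm(\lambda^k-1)|$.

Let $k_0\geq1$ be a common multiple of the orders of the roots of unity among the eigenvalues of $t$ on $Z\otimes\bQ$. Put $\psi=(t^{k_0}-1)(t-1)$, and let $b\geq1$ be the absolute value of the determinant of $\psi$ on $I$. We claim that if $v\in I$ and $vt^k$ is conjugate to $t^k$, then $bv=0$ in $M_k$.

Suppose that $\gamma t^k\gamma^{-1}=vt^k$. Roots are unique in a torsion-free nilpotent group, so $\gamma t\gamma^{-1}=ut$ for some $u\in Z$. Taking $k$th powers gives $v=(1+t+\cdots+t^{k-1})u$, and hence
\[(t-1)v=(t^k-1)u.\]
Since $t^k-1$ is invertible on $W$, it follows that $u\in W+\ker(t^k-1)$. The operator $t^{k_0}-1$ kills $\ker(t^k-1)$, so $(t^{k_0}-1)u$ lies in $W\cap Z=I$. Therefore $\psi v\in(t^k-1)I$, and the claim follows from the Cayley--Hamilton theorem for $\psi$.

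Now let $q$ be the largest prime power dividing $|M_k|$. We will show that
\begin{equation}\label{e:lower}
\Conj_G(Ck)\geq q^{1/d}/b,
\end{equation}
which proves the proposition. We may assume that $q^{1/d}>b$. Let $p$ be the prime dividing $q$, and let $p^\beta$ be the largest power of $p$ dividing $b$. The group $M_k$ has an element $v_0$ of order $p^a\geq q^{1/d}$, and so $a>\beta$. Choose $v\in I$ representing $p^{a-\beta-1}v_0$. Its order in $M_k$ is $p^{\be+1}$, which does not divide $b$. By the claim, $vt^k$ and $t^k$ are not conjugate.

Write $v=(1-t^k)w$ with $w\in W$. We are free to change $w$ by an element of $I$, so we may assume that it lies in a fixed bounded subset of $W\subset Z\otimes\bR\subset G_\bR$. Since $vt^k=wt^kw^{-1}$ in $G_\bR$, Lemma \ref{l:milnor} gives $|vt^k|=O(k)$.

Finally, consider a finite quotient of $G$ whose order $m$ is not divisible by $p^{a-\beta}$. Then $p^{a-\beta-1}v_0\in mM_k$, so $v=mv'+(1-t^k)w'$ for some $v',w'\in I$. The image of $vt^k$ is equal to the image of $w't^kw'^{-1}$. A quotient which separates the two conjugacy classes thus has order at least $p^{a-\beta}\geq q^{1/d}/b$. This proves (\ref{e:lower}).
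\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arith}]
If $G/Z$ is not virtually nilpotent, then any $\lambda$ will do, by Theorem \ref{t:exp}. Otherwise, Lemma \ref{l:wolf} applied to $G$ and to $G/Z$ gives an element $t$ with an eigenvalue on $\fz_1$ whose modulus is not one. A positive power of $t$ maps into a torsion-free nilpotent normal subgroup of finite index in $G/Z$, and we apply Proposition \ref{p:arith} to this power. Its eigenvalues are units because it preserves the lattice $Z$.
\end{proof}

\section{Torus bundles}\label{s:bundle}

In this section we prove Theorem \ref{t:bundle}. Let $I$ be a $\bZ[t^{\pm1}]$--module for which $M_k=I/(t^k-1)I$ is finite for all $k\neq0$. In $I\rtimes\grp{t}$, the conjugate of $ut^k$ by $wt^j$ is $(t^ju+(1-t^k)w)t^k$. Thus $ut^k$ and $vt^k$ are conjugate if and only if $u$ and $v$ lie in the same $\grp{t}$--orbit in $M_k$. For $k=0$ we read $M_0=I$.

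The first lemma says that two primes are enough to tell orbits apart.

\begin{lemma}\label{l:twoprimes}
Let $k\geq1$, and let $q$ be the largest prime power dividing $|M_k|$. Suppose that $u,v\in I$ lie in different $\grp{t}$--orbits in $M_k$. Then for every multiple $l$ of $k$, the elements $ut^l$ and $vt^l$ have non-conjugate images in a quotient of $I\rtimes\grp{t}$ of order at most $kq^2$.
\end{lemma}

\begin{proof}
For each prime $p$ dividing $|M_k|$, let $J_p$ be the set of $j\in\bZ$ such that $t^ju=v$ in the $p$--primary component of $M_k$. Each $J_p$ is empty or is a residue class, and the intersection of all the $J_p$ is empty. A finite system of congruences is solvable as soon as any two of them have a common solution. So $J_p\cap J_{p'}=\emptyset$ for some primes $p$ and $p'$, possibly equal.

Let $M$ be the sum of the corresponding primary components, viewed as a quotient of $M_k$. Then $|M|\leq q^2$. In $M\rtimes\bZ/k\bZ$, our two elements map to elements of $M$ which lie in different orbits.
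\end{proof}

To treat elements of the fiber, we need a value of $k$ which is linear in word length.

\begin{lemma}\label{l:fiber}
Let $A$ be admissible. Suppose that $u,v\in\bZ^d$ have length at most $n$ in $G_A$ and lie in different $\grp{A}$--orbits. Then they lie in different orbits in $M_k$ for some $k$ with $1\leq k\leq Cn$.
\end{lemma}

\begin{proof}
Embed $\bZ^d$ in the ring of integers of $\bQ(\lambda)$ so that $A$ acts as $\lambda$. Let $\sigma$ range over the $d$ complex embeddings of this field. Then $|\sigma(u)|,|\sigma(v)|\leq B^n$. The Mahler measure
\[\mu=\prod_\sigma\max\{1,|\sigma(\lambda)|\}\]
exceeds one by Kronecker's theorem. Since $\lambda$ is a unit, $\mu$ is also the Mahler measure of $\lambda^{-1}$.

Suppose that $u$ and $v$ lie in the same orbit in $M_k$. Then for some $j$ with $|j|\leq k/2$, the nonzero algebraic integer $v-\lambda^ju$ is divisible by $\lambda^k-1$. Hence
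\begin{equation}\label{e:upper}
|\Nm(\lambda^k-1)|\leq|\Nm(v-\lambda^ju)|\leq(2B^n)^d\mu^{k/2}.
\end{equation}

Choose $\delta>0$ such that $|\sigma(\lambda)^i-1|\geq2\delta$ for all $\sigma$ and all $1\leq i\leq d$. After decreasing $\delta$, the inequality
\[|\sigma(\lambda)^k-1|\geq\delta\max\{1,|\sigma(\lambda)|^k\}\]
holds for every $k\geq1$ when $|\sigma(\lambda)|\neq1$. When $|\sigma(\lambda)|=1$, the triangle inequality shows that it fails for at most one of any $d+1$ consecutive values of $k$. So among any $d+1$ consecutive positive integers there is a $k$ with $|\Nm(\lambda^k-1)|\geq\delta^d\mu^k$. For such $k$, inequality (\ref{e:upper}) is false once $k$ exceeds a fixed multiple of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bundle}]
We begin with $G_A$. No nonzero power of $A$ is unipotent, so $\Fit(G_A)=\bZ^d$. The lower bound is therefore a case of Proposition \ref{p:arith}.

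For the upper bound, let $ut^k$ and $vt^l$ be non-conjugate and of length at most $n$ in the standard generators. If $k\neq l$, they are separated in $\bZ/(2n+1)\bZ$. If $k=l\neq0$, Lemma \ref{l:twoprimes} applied to $|k|$ separates them in a quotient of order at most $nQ_\lambda(n)^2$. If $k=l=0$, Lemmas \ref{l:fiber} and \ref{l:twoprimes} separate them in a quotient of order at most $CnQ_\lambda(Cn)^2$.

Now consider $\BS(1,m)=\bZ[1/m]\rtimes\grp{t}$, for which $M_k=\bZ/(m^k-1)\bZ$. For the upper bound we need only the analogue of Lemma \ref{l:fiber}. After conjugating by $t^n$, we may assume that $u$ and $v$ are integers of absolute value at most $B^n$. Suppose that they lie in the same orbit in $M_k$. After exchanging them if necessary, $m^k-1$ divides the nonzero integer $v-m^ju$ for some $0\leq j\leq k/2$. Thus $m^k-1\leq2B^nm^{k/2}$, which fails once $k$ exceeds a fixed multiple of $n$.

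For the lower bound, let $p^a$ be the exact power of a prime factor $p$ in $m^k-1$, and put $v=(m^k-1)/p$. The element $vt^k$ has length $O(k)$, by the base $m$ expansion of $v$. It is not conjugate to $t^k$, since $v\neq0$ in $M_k$. If a finite quotient has order $r$ not divisible by $p^a$, then $\gcd(r,m^k-1)$ divides $v$, and the two images are conjugate. Hence $\Conj_{\BS(1,m)}(Ck)\geq p^a$.
\end{proof}

\section{Central extensions of torus bundles}\label{s:central}

We conclude with the groups $H=H_{A,\omega}$. Here the lower bound of Section \ref{s:main} no longer depends on the arithmetic of $\lambda$, and the trivial estimate for $Q_\lambda$ is good enough to match it.

\begin{proof}[Proof of Theorem \ref{t:exact}]
The radical of $\omega$ is an $A$--invariant rational subspace, so $\omega$ is nondegenerate. Thus $\Fit(H)=N_\omega$ has center $\{0\}\times\bZ$, and the quotient of $H$ by this center is $G_A$. Theorem \ref{t:exp} gives the lower bound.

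For the upper bound, let $g=(u,a)t^k$ and $h=(v,b)t^l$ be non-conjugate and of length at most $n$. Then $k$ and $l$ are $O(n)$, and the other coordinates are at most $B^n$ in absolute value. If the images of $g$ and $h$ in $G_A$ are not conjugate, we are done by Theorem \ref{t:bundle}, because $Q_\lambda(n)\preceq2^n$. So suppose that they are conjugate. In particular, $k=l$.

For $r\geq1$, reduce the coordinates of $N_\omega$ modulo $r$, and reduce the exponent of $t$ modulo the order of $A$ in $\GL_d(\bZ/r\bZ)$. This defines a quotient $H(r)$ of order at most $r^{d^2+d+1}$. It suffices to separate the two conjugacy classes in $H(r)$ for some $r\leq C^n$.

Suppose first that $k=0$. Let $D\geq0$ generate the subgroup $2\omega(\bZ^d,u)$ of $\bZ$, so that $D\leq C^n$. This subgroup does not change if $u$ is replaced by $A^ju$. Conjugation by $(w,c)$ sends $(u,a)$ to $(u,a+2\omega(w,u))$, so the conjugacy class of $g$ is
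\[\{(A^ju,\,a+iD):i,j\in\bZ\}.\]
Since $v$ lies in the orbit of $u$, we have $b-a\notin D\bZ$. We may take $r=D$ if $D>0$, and $r=|b-a|+1$ if $D=0$.

Now suppose that $k\neq0$. Let $\Delta=\det(A^k-1)$ and $R=\bZ[1/\Delta]$. Define
\[\alpha\bigl((u,a)t^k\bigr)=a+\omega\bigl((A^k-1)^{-1}u,\,u\bigr)\in R.\]
Allow the coordinates of $N_\omega$ to take values in $R$. A direct computation shows that conjugation by $((A^k-1)^{-1}u,0)$ sends $g$ to $(0,\alpha(g))t^k$. Since $A^k-1$ is injective, an element $(w,c)t^j$ which conjugates $(0,\alpha')t^k$ to $(0,\alpha'')t^k$ has $w=0$, and then $\alpha'=\alpha''$. Thus $\alpha$ is constant on each conjugacy class in $N_\omega t^k$.

By assumption, $h$ is conjugate to $(u,a+m)t^k$ for some integer $m\neq0$. Then $m=\alpha(h)-\alpha(g)$, and Cramer's rule gives $|m\Delta|\leq C^n$. Take $r=|m\Delta|+1$. If the images of $g$ and $h$ were conjugate in $H(r)$, then some conjugate of $g$ would have the form $(v',b')t^k$ with $(v',b')\equiv(v,b)\pmod r$. This would give $m=\alpha(h)-\alpha(g)\in rR$. That is impossible, because $r$ is prime to $\Delta$ and does not divide $m$.
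\end{proof}

\end{document}
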